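\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sa}{\mathsf{a}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title[The Clairvoyant Cache]{The Clairvoyant Cache:\\
Belady's fault rate via curves in a Brownian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fault rate of Belady's optimal offline paging algorithm under independent, identically distributed requests. Writing the number of faults as a last-passage time over partitions of the time axis, we obtain a two-term expansion of the fault rate as the cache size $h$ grows, uniformly over a broad class of popularity laws. The leading term comes from the classical fluid relaxation. The second term amounts to order $h^{1/3}\log h$ extra faults per characteristic time. Its coefficient is explicit up to one universal constant, the ground state energy per scale of an elastic curve in a Brownian potential.

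For equally likely pages, this gives the large-cache asymptotics in the problem of optimum caching taken up by Knuth in 1985. For Zipf popularities with exponent $s>1$, it shows that knowing the future multiplies the best achievable fault rate by $\Gamma(2-1/s)^s$ in the limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From virtual memory to random interfaces}

Paging is one of the oldest subjects in the analysis of algorithms. A small fast memory holds a few of the many pages that a program may ask for, and a replacement rule decides which ones to keep. When requests are independent, the main online rules are well understood. The best one was identified by Aho, Denning, and Ullman \cite{ADU71}. The large-cache behavior of the least-recently-used rule was found by Fagin \cite{Fag77} and Jelenkovi\'c \cite{Jel99}.

Much less is known about the benchmark against which all such rules are measured. Belady's rule \cite{Bel66} sees the future and evicts the page whose next request is furthest away. It is optimal on every request sequence \cite{MGST70}, and it has a rich deterministic structure \cite{Mic16}. However, each of its decisions depends on a long stretch of the future and constrains the decisions that follow. Knuth \cite{Knu85} took up its average-case analysis for equally likely pages and solved special cases exactly. This leaves the basic question: \emph{how often does the optimal algorithm fault when the cache is large?} A lower bound is classical, but to our knowledge its distance from the truth has not been determined, even for equally likely pages.

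\medskip

We answer this question with a two-term asymptotic formula. A central limit heuristic suggests that the classical bound is off by about $\sqrt h$ faults per natural unit of time, where $h$ is the cache size. The true order turns out to be $h^{1/3}\log h$. The reason is that the dual of the paging problem is an elastic chain in a random potential. On a polynomial range of scales, this chain behaves like an interface in the planar random field Ising model, and each dyadic scale contributes the same number of faults.

\subsection{Paging with independent requests}

There are $d$ pages and a cache that holds at most $h$ of them, where $2\le h<d$. A requested page must be in the cache when it is served. If it is absent, it is fetched, and this is a \emph{fault}. Pages may be discarded at any time for free.

\begin{definition}
Let requests be independent, each asking for page $j$ with probability $p_j>0$. Let $F_n$ be the minimal number of faults needed to serve the first $n$ requests, starting from the empty cache. The \emph{optimal fault rate} is $f\coloneqq\lim_{n\to\infty}\E F_n/n$. The limit exists by subadditivity.
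\end{definition}

\subsection{The fluid relaxation and its origins}

Suppose that the cache has to respect its capacity only on average. Then it is optimal to keep a page exactly when its next request comes within a fixed time $T$. This is the VMIN rule of Prieve and Fabry \cite{PF76}. The relaxation is studied for stochastic traces in \cite{BV13}, and is used as a lower bound on the offline optimum in \cite{BBH18}, \cite{CC26}.

For Poisson requests it takes the following form. Set $g(\lambda)\coloneqq1-(1+\lambda)e^{-\lambda}$. Define the \emph{characteristic time} $T$, the rates $\lambda_j$, and the \emph{fluid fault rate} $f^\circ$ by
\begin{equation}\label{eq:fluid}
\sum_{j=1}^d g(p_jT)=h,\qquad \lambda_j\coloneqq p_jT,\qquad
f^\circ\coloneqq\sum_{j=1}^d p_je^{-\lambda_j}.
\end{equation}

\begin{proposition}\label{prop:first}
There is an absolute constant $C$ such that for all $(p_j)$ and $h$,
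\begin{equation*}
\Bigl(1-C\sqrt{h^{-1}\log h}\Bigr)(1-f^\circ)\le 1-f\le 1-f^\circ .
\end{equation*}
\end{proposition}

Thus the relaxation always gives the hit rate to leading order. The proof is elementary, and the statement may be known to experts. Our main concern is the true size of $f-f^\circ$.

\subsection{Curves in a Brownian potential}\label{sub:BP}

Let $L\ge2$ be a power of two. Denote by $\mathcal H_L$ the space of continuous functions on $[0,1]$ that vanish at both ends and are linear between consecutive multiples of $1/L$. Let $W(x)$ be the integral of planar white noise over the signed region between the horizontal axis and the graph of $x$. This is a centered Gaussian field with
$\E(W(x)-W(y))^2=\int_0^1|x-y|$. Set
\begin{equation}\label{eq:mu}
U(x)\coloneqq\frac12\int_0^1 (x')^2,\qquad
\mu(L)\coloneqq\E\max_{x\in\mathcal H_L,\ U(x)\le1}W(x),
\end{equation}
and
\begin{equation*}
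\mathcal E(L)\coloneqq\max_{u\ge0}\bigl(u^{1/4}\mu(L)-u\bigr)=3\bigl(\mu(L)/4\bigr)^{4/3}.
\end{equation*}
By Brownian scaling, $\mathcal E(L)$ approximates the maximum of $W-U$ over $\mathcal H_L$. The limit
\begin{equation}\label{eq:a}
\sa\coloneqq\lim_{L\to\infty}\frac{\mathcal E(L)}{\log L}\in(0,\infty)
\end{equation}
exists, see Proposition~\ref{prop:BP}.

The logarithmic growth goes back to Leighton and Shor \cite{LS89} in grid matching and to Ding and Wirth \cite{DW23} in the random field Ising model. A limiting constant was obtained by Otto, Palmieri, and Wagner \cite{OPW25} for a semi-discrete version. It was quantified by Otto and Palmieri \cite{OP26} and carried over to an isoperimetric problem in \cite{COP26}.

\subsection{Asymptotics of the optimal fault rate}

Define a stiffness, a noise strength, and a unit of energy by
\begin{equation}\label{eq:params}
\kappa\coloneqq\sum_j\lambda_j^2e^{-\lambda_j},\qquad
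\sigma^2\coloneqq2\sum_j\lambda_je^{-\lambda_j}(1-e^{-\lambda_j}),\qquad
\sv\coloneqq\Bigl(\frac{\sigma^4}{\kappa}\Bigr)^{1/3}.
\end{equation}
One always has $\kappa\le2h$. We assume that $\kappa\ge\varepsilon h$, which says that a positive fraction of the cache is contested rather than permanently occupied. Then $\sv$ is of order $h^{1/3}$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $C$ and $h_0$ with the following property. For all $d>h\ge h_0$ and all popularities $(p_j)$ such that $\kappa\ge\varepsilon h$, we have
\begin{equation*}
f=f^\circ+\frac{\sv}{T}\Bigl(\frac{\sa}{3}\log h+\mathrm{Err}\Bigr),
\qquad |\mathrm{Err}|\le C(\log h)^{3/4}\log\log h .
\end{equation*}
\end{theorem}

The exponent has a simple explanation. The dual problem cuts time into phases of length about $T$. Moving one cut by $xT$ gains about $\sigma\sqrt{|x|}$ and costs about $\kappa x^2$. These balance at $|x|\asymp h^{-1/3}$, where the gain is of order $\sv$. Moving $n$ consecutive cuts together gains the same amount per cut at a displacement $n$ times larger. This continues until the displacement reaches the length of a phase, at $n\asymp h^{1/3}$, which accounts for the factor $\frac13\log h$.

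The proof borrows the decomposition of a curve into piecewise linear scales from \cite{LS89}, \cite{DW23}, \cite{OPW25}. Our noise is not Gaussian, and it couples neighboring cuts. We therefore compare it with $W$ only inside blocks that span a limited range of scales, and we join $O(\log\log h)$ such ranges.

\subsection{Uniform and Zipf popularities}

The first application is to Knuth's setting.

\begin{corollary}\label{cor:uniform}
Let $p_j=1/d$, and let $h\to\infty$ with $h/d$ bounded away from $1$. Define $\tau$ by $(1+\tau)e^{-\tau}=1-h/d$. Then
\begin{equation*}
f=e^{-\tau}+\frac{\sa+o(1)}{3\tau}\bigl(4e^{-\tau}(1-e^{-\tau})^2\bigr)^{1/3}\,\frac{\log h}{d^{2/3}} .
\end{equation*}
If moreover $d\ge h^{7/3}$, then
$1-f=\sqrt{2h/d}\,\bigl(1-(\frac{\sa}{3}+o(1))\,h^{-2/3}\log h\bigr)$.
\end{corollary}

For example, if the cache holds half of the pages, then $f\to0.1866\ldots$, while no online rule has fault rate below $\frac12$.

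\begin{corollary}\label{cor:zipf}
Fix $s>1$, and let $p_j$ be proportional to $j^{-s}$. As $h\to\infty$ and $d/h\to\infty$,
\begin{equation*}
\frac f{f^\circ}=1+\frac{\sa+o(1)}{3}\bigl(4s(s-1)(1-2^{1/s-1})^2\bigr)^{1/3}\,\frac{\log h}{h^{2/3}},
\qquad
f\sim\Gamma(2-1/s)^s\sum_{j>h}p_j .
\end{equation*}
\end{corollary}

The last sum is asymptotically the fault rate of the best online rule \cite{ADU71}. For $s=2$, clairvoyance thus multiplies the number of faults by $\pi/4$.

\subsection{Outline}

In Section~\ref{sec:LPP}, we rewrite the number of faults as a last-passage time and prove Proposition~\ref{prop:first}. In Section~\ref{sec:chain}, we estimate the noise and show that optimal partitions are nearly equally spaced. Section~\ref{sec:BP} treats the Brownian problem. In Section~\ref{sec:asym}, we compare the two problems scale by scale, and prove Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:remarks} lists what remains open. Appendix~\ref{app} contains two general tools for maxima of sums.

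\section{From paging to last-passage times}\label{sec:LPP}

\subsection{A min--max formula}

A \emph{partition} $r$ of an interval $(a,a']$ is a sequence of \emph{cuts} $a=r_0<r_1<\dots<r_N=a'$. The intervals $(r_{i-1},r_i]$ are its \emph{phases}, and $N=N(r)$ is their number. Given a request sequence, let $D_i(r)$ be the number of distinct pages requested in the $i$-th phase.

\begin{proposition}\label{prop:minmax}
Let finitely many requests arrive at distinct times in $(0,t]$, and let $F$ be the minimal number of faults. With the maxima taken over all partitions of $(0,t]$,
\begin{equation*}
\max_r\sum_i\bigl(D_i(r)-h\bigr)\le F\le h+\max_r\sum_i\bigl(D_i(r)-h+1\bigr).
\end{equation*}
\end{proposition}

This is a form of linear programming duality for paging, cf.\ \cite{You94}, \cite{BBH18}.

\begin{proof}
At most $h$ pages are cached when a phase begins, which gives the lower bound.

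For the upper bound, call the open interval between two consecutive requests for the same page a \emph{gap}. Call a set $\mathcal K$ of gaps \emph{feasible} if each request time lies in at most $h-1$ of them. Given such a set, keep each page during its gaps in $\mathcal K$, and otherwise discard it once it is served. This shows that $F\le n-|\mathcal K|$, where $n$ is the number of requests.

The incidence matrix of request times and gaps has consecutive ones in each column, so it is totally unimodular \cite[Chapter~19]{Sch86}. Hence the maximal size of a feasible set equals the minimum of $(h-1)\sum_u y_u+\sum_\gamma z_\gamma$. The minimum is over nonnegative integers indexed by request times $u<t$ and gaps $\gamma$, subject to $z_\gamma+\sum_{u\in\gamma}y_u\ge1$.

Take a minimizer, and let $r$ be the partition whose interior cuts are the times $u$ with $y_u\ge1$. Exactly $n-\sum_iD_i(r)$ gaps have both endpoints in the same phase. They contain no cut, so each has $z_\gamma\ge1$. Therefore
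\begin{equation*}
\max|\mathcal K|\ge(h-1)(N(r)-1)+n-\sum_iD_i(r),
\end{equation*}
and the upper bound follows.
\end{proof}

\subsection{Poisson requests and the leading term}

From now on, page $j$ is requested at the points of a Poisson process $N_j$ of rate $\lambda_j$ on $\mathbb R$, independently for different $j$. The total rate is $T$. Let $F(t)$ be the minimal number of faults in $(0,t]$, so that $\E F(t)/t\to Tf$. Emptying the cache at a given moment adds between $0$ and $h$ to the minimal number of faults. Hence
\begin{equation}\label{eq:horizon}
\E F(t)-h\le Tf\,t\le\E F(t),\qquad t>0 .
\end{equation}
The mean number of distinct pages requested in an interval of length $t$ is
$\phi(t)\coloneqq\sum_j(1-e^{-\lambda_jt})$. By \eqref{eq:fluid}, we have $\phi(1)-h=\phi'(1)=Tf^\circ$.

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Phases of unit length in Proposition~\ref{prop:minmax} give $Tf\ge\phi(1)-h=Tf^\circ$.

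For the other inequality, call a gap \emph{short} if its length is less than $t$. Keep a short gap if its left endpoint lies in at most $h-2$ short gaps of other pages. The kept gaps form a feasible set: among those containing a given time, consider the one that starts last.

The gap of page $j$ that contains a fixed time is a sum of two independent exponential variables of rate $\lambda_j$, so it is short with probability $g(\lambda_jt)$. Let $X_t$ be a sum of independent Bernoulli variables with these means. Since the pages are independent,
\begin{equation}\label{eq:first}
1-f\ge\psi(t)\Prob(X_t\le h-2),\qquad \psi(t)\coloneqq\sum_jp_j(1-e^{-\lambda_jt}).
\end{equation}
We may assume that $h$ is large. Choose $t<1$ with $\E X_t=h-3\sqrt{h\log h}$. By Bernstein's inequality, the probability in \eqref{eq:first} is at least $1-1/h$. The derivative of $\psi(t)$ with respect to $\E X_t$ equals $1/(Tt)$. So $\psi$ is a concave function of $\E X_t$ vanishing at $0$, and $\psi(t)\ge h^{-1}\E X_t\cdot\psi(1)$. It remains to note that $\psi(1)=1-f^\circ$.
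\end{proof}

\subsection{Elastic energy and noise}

In the rest of this section and in Sections~\ref{sec:chain} and~\ref{sec:asym}, we assume that $\kappa\ge\varepsilon h$ and that $h$ is large. Positive constants $c,C$ and implicit constants depend only on $\varepsilon$.

Put $b_j\coloneqq\min(\lambda_j,1)^2$. The function $g$ increases and $g(\lambda)/\lambda^2$ decreases, so $g(\lambda_j)\ge g(1)b_j$. Thus
\begin{equation}\label{eq:b}
\sum_jb_j\le4h .
\end{equation}
We have $\sigma^2\le2\kappa\le4h$. Also
$\lambda^2e^{-\lambda}\le C\bigl(\lambda e^{-\lambda}(1-e^{-\lambda})\bigr)^{1/2}\min(\lambda,1)$, so $\kappa^2\le C\sigma^2h$ by Cauchy--Schwarz. Hence $\sigma^2\asymp\kappa\asymp h$. The unit of length $\ell\coloneqq(\sigma/\kappa)^{2/3}$ satisfies
\begin{equation}\label{eq:units}
\ell\asymp h^{-1/3},\qquad \kappa\ell^2=\sv\asymp h^{1/3},\qquad \sigma^2\ell=\sv^2 .
\end{equation}

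The \emph{elastic energy} of a phase of length $t$ is $V(t)\coloneqq h+\phi'(1)t-\phi(t)$. This function is convex, with $V(1)=V'(1)=0$ and $V''(1)=\kappa$. By \eqref{eq:b}, $|V'''|\le Ch$ on $[\frac12,2]$. Therefore
\begin{equation}\label{eq:V}
V(t)=\tfrac\kappa2(t-1)^2\bigl(1+O(|t-1|)\bigr)\quad\text{on }[\tfrac12,2],
\qquad V(t)\ge ch\,\omega(t)\quad\text{on }[0,\infty),
\end{equation}
where $\omega(t)\coloneqq\min\{(t-1)^2,|t-1|\}$.

For an interval $I$, define its \emph{noise} $Z(I)$ and its \emph{score} $S(I)$ by
\begin{gather*}
\xi_j(I)\coloneqq\one_{N_j(I)>0}-\one_{\lambda_j\le1}\,N_j(I),\qquad
Z(I)\coloneqq\sum_j\bigl(\xi_j(I)-\E\xi_j(I)\bigr),\\
S(I)\coloneqq Z(I)-V(|I|).
\end{gather*}
For a partition $r$, let $Z(r)$ and $S(r)$ be the sums over its phases. If $r$ partitions $(0,t]$, then
\begin{equation}\label{eq:decomp}
\sum_i\bigl(D_i(r)-h\bigr)=Tf^\circ t+S(r)+\sum_{j\colon\lambda_j\le1}\bigl(N_j(0,t]-\lambda_jt\bigr).
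\end{equation}
The last sum has mean zero and does not depend on $r$. Separating it makes our estimates uniform in the number of rarely requested pages.

Let $H$ be the power of two in $[h,2h)$. Proposition~\ref{prop:minmax}, \eqref{eq:horizon}, and \eqref{eq:decomp} give
\begin{equation}\label{eq:LPP}
\frac1H\E\max_rS(r)-1\le T(f-f^\circ)\le\frac1H\E M+1,\qquad
M\coloneqq\max_r\bigl(S(r)+N(r)\bigr),
\end{equation}
where $r$ runs over partitions of $(0,H]$.

\section{From partitions to an elastic chain}\label{sec:chain}

\subsection{A single phase}

\begin{lemma}\label{lem:phase}
Let $t\ge1$, $|I|\le t$, and $|\theta|\le1$. Then $\log\E e^{\theta Z(I)}\le Cht^2\theta^2$. The same holds if the sum defining $Z(I)$ is restricted to any set of pages.
\end{lemma}

\begin{proof}
By independence and \eqref{eq:b}, it suffices to bound the contribution of page $j$ by $Cb_jt^2\theta^2$. If $\lambda_j>1$, then $\xi_j(I)$ is a Bernoulli variable, and the bound is clear.

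Otherwise $-\xi_j(I)=Y\coloneqq(N_j(I)-1)^+$, where $N_j(I)$ has mean $\nu\le\lambda_jt$. For $\nu\le1$, we have $\E[Y^2e^Y]\le C\nu^2$, which gives the bound $C\nu^2\theta^2$. For $\nu>1$, write $Y$ as a Poisson variable minus a Bernoulli variable. Cauchy--Schwarz then gives the bound $C\nu\theta^2\le C\nu^2\theta^2$.
\end{proof}

\subsection{Moving the cuts}

Call a partition \emph{balanced} if all its phases have length in $[0.9,1.1]$. For $t\in\mathbb R$ and $0<w\le\frac1{10}$, let $\mathcal A_j(t,w)$ be the event that page $j$
\begin{itemize}
\item is requested in $[t-w,t+w]$;
\item is requested at least twice in $[t-2,t+2]$;
\item is absent from at least one of the intervals $[t-\frac12,t-\frac15]$ and $[t+\frac15,t+\frac12]$.
\end{itemize}
The first two conditions bound its probability by $8w\lambda_j^2$. The first and third bound it by $4w\lambda_je^{-0.3\lambda_j}$. Hence
\begin{equation}\label{eq:A}
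\Prob(\mathcal A_j(t,w))\le Cwb_j .
\end{equation}

\begin{lemma}\label{lem:move}
Let $r,r'$ be balanced partitions of the same interval into $n$ phases. Suppose that $|r_i-r_i'|\le w$ for all $i$, and that all phase lengths are within $\delta$ of $1$.
\begin{enumerate}
\item If $w\le\frac1{10}$, then $Z(r)-Z(r')=\sum_j\sum_{i=1}^{n-1}(\zeta_{ij}-\E\zeta_{ij})$. Here $\zeta_{ij}\in\{0,\pm1\}$ depends only on $N_j$ and vanishes outside $\mathcal A_j(r_i',w)$.
\item If $w\le\frac1{10}$, then $\Var(Z(r)-Z(r'))=\bigl(1+O(\delta+w)\bigr)\,\sigma^2\sum_i|r_i-r_i'|$.
\item For every $w$ and $y>0$, we have $\Prob\bigl(Z(r)-Z(r')>C(\sqrt{hnwy}+y)\bigr)\le e^{-y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Move the cuts from $r_i'$ to $r_i$ one at a time, from left to right. At step $i$, let $J_i$ be the interval between $r_i$ and $r_i'$. Let $I_i^-$ and $I_i^+$ be the remaining parts of the two adjacent phases. The counts $N_j(I)$ in $\xi_j$ add up to a constant, so the contribution of page $j$ changes by
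\begin{equation*}
\zeta_{ij}=\pm\one_{N_j(J_i)>0}\bigl(\one_{N_j(I_i^-)=0}-\one_{N_j(I_i^+)=0}\bigr).
\end{equation*}
The three intervals lie in $[r_i'-1.2,r_i'+1.2]$, and $I_i^\pm$ contain the two intervals in the last condition defining $\mathcal A_j(r_i',w)$. This proves (1). It also shows that $\zeta_{ij}$ and $\zeta_{i'j}$ depend on disjoint parts of $N_j$ when $|i-i'|\ge3$.

(2) Put $q_\pm=e^{-\lambda_j|I_i^\pm|}$. We have
\begin{equation*}
\E\zeta_{ij}^2=(1-e^{-\lambda_j|J_i|})(q_-+q_+-2q_-q_+),\qquad
|\E\zeta_{ij}|\le\lambda_j|J_i|e^{-0.7\lambda_j}.
\end{equation*}
The lengths $|I_i^\pm|$ are at least $0.7$ and equal $1+O(\delta+w)$. Consequently,
\begin{equation*}
\Var\zeta_{ij}=|J_i|\Bigl(2\lambda_je^{-\lambda_j}(1-e^{-\lambda_j})+O\bigl((\delta+w)b_j\bigr)\Bigr).
\end{equation*}
Now let $i\ne i'$. If $\zeta_{ij}\zeta_{i'j}\ne0$, then page $j$ is requested in both $J_i$ and $J_{i'}$. It is also absent from one of two given intervals of length $0.3$ disjoint from them. Together with the bound on the means, this gives
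\begin{equation*}
|\operatorname{Cov}(\zeta_{ij},\zeta_{i'j})|\le Cb_j|J_i||J_{i'}|\le Cb_jw|J_i| .
\end{equation*}
Sum over $j$ and over $|i-i'|\le2$, and use \eqref{eq:b} and $\sigma^2\asymp h$.

(3) By Chernoff's bound, it suffices to show that
$\log\E e^{\theta(Z(r)-Z(r'))}\le Chnw\theta^2$ for $|\theta|\le\frac13$. If $w\le\frac1{10}$, split the sum in (1) according to $i$ modulo $3$. Each part is a sum of independent bounded variables, with total variance at most $Chnw$ by \eqref{eq:A}. H\"older's inequality combines the three parts. If $w>\frac1{10}$, apply Lemma~\ref{lem:phase} to the independent phases of $r$ and to those of $r'$, and use Cauchy--Schwarz.
\end{proof}

\subsection{Optimal partitions are regular}

Set $\eta\coloneqq h^{-1/10}$. Call a partition \emph{regular} if all its phases have length in $[1-\eta,1+\eta]$. The \emph{grid} is the set $h^{-20}\mathbb Z$. Let $\mathcal R$ be the set of regular partitions of $(0,H]$ with all cuts on the grid. We say that an event is \emph{typical} if its probability is at least $1-Ch^{-10}$.

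\begin{lemma}\label{lem:regular}
On a typical event, $M\le\max_{r\in\mathcal R}S(r)+CH$, and $S(I)\le C\sqrt h\log h$ for all intervals $I\subset(0,H]$ with $|I|\le2$. Moreover, $\E(M^+)^2\le Ch^4$.
\end{lemma}

\begin{proof}
Write $S(I)=P(I)+Q(I)-h-c_0|I|$, where
\begin{equation*}
P(I)\coloneqq\sum_{\lambda_j>1}\xi_j(I),\qquad
Q(I)\coloneqq\sum_{\lambda_j\le1}\xi_j(I),\qquad
c_0\coloneqq\phi'(1)-\sum_{\lambda_j\le1}\lambda_j .
\end{equation*}
Under inclusion of intervals, $P$ increases and $Q\le0$ decreases. By \eqref{eq:b}, we have $|c_0|\le Ch$. As functions of $t=|I|$, the means of $P$ and $Q$ have derivatives bounded in absolute value by $4h/t$ and $4ht$, respectively.

\smallskip\noindent
\emph{Step 1: uniform bounds.} Put $B=\sqrt h\log h$. By Lemma~\ref{lem:phase} and a union bound, it is typical that $P(I)$ and $Q(I)$ are within $CB(1+|I|)$ of their means for all $I\subset(0,H]$ with endpoints in $h^{-1}\mathbb Z$.

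An arbitrary $I$ lies between two such intervals $I'\subset I\subset I''$ with $|I''|-|I'|\le2/h$, where $I'$ may be empty. Monotonicity and the derivative bounds give
\begin{equation}\label{eq:unif1}
|S(I)+V(|I|)|\le CB|I|\qquad\text{if }|I|\ge\tfrac12 .
\end{equation}
For $|I|<\frac12$, they give $S(I)\le-V(|I''|)+CB\le-ch$. By \eqref{eq:V}, in both cases
\begin{equation}\label{eq:unif2}
S(I)+1\le-ch\,\omega(|I|)+CB|I| .
\end{equation}
This includes the bound on $S(I)$ in the statement.

\smallskip\noindent
\emph{Step 2: lengths of optimal phases.} Let $r$ attain $M$, and let $I_0$ be one of its phases. Starting from $I_0$, add adjacent phases one at a time until the total length $\Delta$ is at least $h^{1/4}$. If $t$ is the largest phase length in this run, then $\Delta\le h^{1/4}+t$.

By \eqref{eq:V} and \eqref{eq:unif1}, cutting the run into $\lfloor\Delta\rfloor$ equal phases would give a score of at least $-Ch/\Delta-CB\Delta$. Optimality of $r$ and \eqref{eq:unif2} imply
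\begin{equation*}
\sum_{I\text{ in the run}}\omega(|I|)\le\frac C\Delta+\frac{CB\Delta}h
\le Ch^{-1/4}\log h+Ct\,h^{-1/2}\log h .
\end{equation*}
Since $\omega(t)\ge t/2$ for $t\ge2$, this forces $t<2$. Hence $\omega(|I_0|)\le Ch^{-1/4}\log h<\eta^2/4$. So all phases of $r$ have length within $\eta/2$ of $1$, and $N(r)\le2H$.

\smallskip\noindent
\emph{Step 3: rounding.} Let $w=h^{-20}$. By \eqref{eq:A}, the probability that $\mathcal A_j(t,w)$ occurs for two different pages at the same grid point $t\in[0,H]$ is at most $C(H/w)(hw)^2\le Ch^{-17}$. Assume that this does not happen.

Round the cuts of $r$ down to the grid, which gives $r'\in\mathcal R$. With $\zeta_{ij}$ as in the proof of Lemma~\ref{lem:move}, identity \eqref{eq:decomp} gives $S(r)-S(r')=\sum_{i,j}\zeta_{ij}$. For each $i$, at most one term is nonzero. Thus $S(r)\le S(r')+2H$, and the bound on $M$ follows.

\smallskip\noindent
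\emph{Step 4: the second moment.} Let $\pi(\lambda)\coloneqq g(\lambda)-\frac12\lambda^2e^{-\lambda}$, the probability that a Poisson variable of mean $\lambda$ is at least $3$. Then $\sum_j\pi(\lambda_j)=h-\kappa/2\le(1-\varepsilon/2)h$. Choose $\lambda_*>1$ with $\pi(\lambda_*)>1-\varepsilon/2$. At most $h-1$ pages have $\lambda_j>\lambda_*$, so
\begin{equation*}
S(I)+1\le\sum_{1<\lambda_j\le\lambda_*}N_j(I)+Ch|I| .
\end{equation*}
Summing over phases bounds $M$ by $ChH$ plus a Poisson variable of mean at most $ChH$.
\end{proof}

\section{Energy of curves in a Brownian potential}\label{sec:BP}

In this section, constants are absolute and $L$ is a power of two. The next statement is a weaker form of the expansion in \cite{OP26}. We derive it from \cite{OPW25} in the normalization that we need.

\begin{proposition}\label{prop:BP}
There is $\sa\in(0,\infty)$ such that $\mathcal E(L)=\sa\log L+O((\log L)^{3/4})$.
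\end{proposition}

We use the Sudakov--Fernique, Borell--TIS, and Dudley inequalities, see \cite{AT07}.

\subsection{A priori bounds}

Let $B_1,B_2,\ldots$ be independent two-sided Brownian motions. By \cite[Theorem~2]{OPW25}, the random variable
\begin{equation*}
(\log L)^{-3/4}\max\Bigl\{\frac1L\sum_{i=1}^{L-1}B_i(y_i)\colon y_0=y_L=0,\ \ \frac1{2L}\sum_{i=1}^L(y_i-y_{i-1})^2\le1\Bigr\}
\end{equation*}
converges in mean to a positive finite constant as $L\to\infty$.

Substitute $y_i=Lx(i/L)$. The constraint becomes $U(x)\le1$. The increment of the field between two curves that differ by $z\in\mathcal H_L$ has variance $\frac1L\sum_i|z(i/L)|$. This lies between $\int|z|$ and $2\int|z|$. By Sudakov--Fernique,
\begin{equation}\label{eq:mu_order}
\mu(L)\asymp(\log L)^{3/4}.
\end{equation}

Every $x\in\mathcal H_L$ satisfies $\|x\|_\infty\le\sqrt{U(x)}$. By scaling, $\E\max_{U(x)\le k}W(x)=k^{1/4}\mu(L)$. Since $\dim\mathcal H_L<L$, Dudley's bound gives for $\delta\le R$:
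\begin{equation}\label{eq:modulus}
\E\sup\bigl\{|W(x)-W(y)|\colon x,y\in\mathcal H_L,\ \|x\|_\infty\le R,\ \|x-y\|_\infty\le\delta\bigr\}
\le C\sqrt{L\delta\log(2R/\delta)} .
\end{equation}

\begin{lemma}\label{lem:pen}
Let $G_L\coloneqq\max_{x\in\mathcal H_L}(W(x)-U(x))$ and $t\ge\log L$. With probability at least $1-Ce^{-t}$, we have $|G_L-\mathcal E(L)|\le Ct^{3/4}$, and the maximum is attained at a curve with $U(x)\le Ct$.
\end{lemma}

\begin{proof}
For an integer $k\ge1$, let $M_k=\max_{U(x)\le k}W(x)$. By Borell--TIS, with the stated probability,
\begin{equation*}
|M_k-k^{1/4}\mu(L)|\le k^{1/4}\sqrt{2t+4\log k}\qquad\text{for all }k .
\end{equation*}
By \eqref{eq:mu_order}, this gives $M_k<k-1$ for $k\ge Ct$. So curves of such energy are worse than the zero curve. For $k\le Ct$, the deviation above is at most $Ct^{3/4}$. Finally, $G_L$ is within $1$ of $\max_k(M_k-k)$, and $\mathcal E(L)$ is within $1$ of $\max_k(k^{1/4}\mu(L)-k)$.
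\end{proof}

\subsection{Adding scales}

\begin{proof}[Proof of Proposition~\ref{prop:BP}]
We first show that for $L=L_1L_2$ with $L_1,L_2\ge2$,
\begin{equation}\label{eq:additive}
|\mathcal E(L)-\mathcal E(L_1)-\mathcal E(L_2)|\le C(\log L)^{3/4}.
\end{equation}
We may assume that $L$ is large. Each $x\in\mathcal H_L$ is uniquely $y+z$, where $y\in\mathcal H_{L_1}$ and $z$ vanishes at the multiples of $1/L_1$. We have $U(x)=U(y)+U(z)$. For fixed $y$,
\begin{equation*}
\max_z\bigl(W(y+z)-W(y)-U(z)\bigr)=\frac1{L_1}\sum_{i=1}^{L_1}G^{(i)}\bigl(y(\tfrac{i-1}{L_1}),y(\tfrac i{L_1})\bigr),
\end{equation*}
where the $i$-th term comes from the $i$-th linear piece of $y$. White noise is invariant under shears and homogeneous under dilations, so each $G^{(i)}(a,a')$ has the law of $G_{L_2}$.

Let $\mathbb D=L^{-10}\mathbb Z\cap[-L,L]$ and $t=30\log L$. With probability $1-o(1)$, Lemma~\ref{lem:pen} holds simultaneously for $G_L$, for $G_{L_1}$, and for all $G^{(i)}(a,a')$ with $a,a'\in\mathbb D$. By \eqref{eq:modulus}, with probability $1-o(1)$, rounding the knot values of any curve with $U\le Ct$ to $\mathbb D$ changes $W-U$ by at most $1$.

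Rounding the maximizer for $G_L$ gives $G_L\le G_{L_1}+\mathcal E(L_2)+Ct^{3/4}$. Taking $y$ to be the rounded maximizer for $G_{L_1}$ gives $G_L\ge G_{L_1}+\mathcal E(L_2)-Ct^{3/4}$. This proves \eqref{eq:additive}.

By \eqref{eq:additive}, for each integer $s\ge1$ the limit $\alpha(s)=\lim_{i\to\infty}2^{-i}\mathcal E(2^{2^is})$ exists and lies within $Cs^{3/4}$ of $\mathcal E(2^s)$. The same inequality shows that $\alpha$ is additive, so $\alpha(s)=s\alpha(1)$. Set $\sa=\alpha(1)/\log2$. It is positive by \eqref{eq:mu_order}.
\end{proof}

\section{Limit behavior of the optimal fault rate}\label{sec:asym}

\subsection{Blocks and their refinements}

For $\beta>0$, set
\begin{equation*}
S_\beta(r)\coloneqq Z(r)-\frac{\beta\kappa}2\sum_i(r_i-r_{i-1}-1)^2 .
\end{equation*}
By \eqref{eq:V}, we can fix $\beta_\pm=1\pm C\eta$ such that
\begin{equation}\label{eq:beta}
S_{\beta_+}(r)\le S(r)\le S_{\beta_-}(r)\qquad\text{for every regular }r .
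\end{equation}
Let $n_*$ be the largest power of two not exceeding $h^{1/3}$. Below, $m<n\le n_*$ are powers of two, and $L=n/m$.

\begin{definition}
A \emph{block of size $n$} is an interval $(a,a']\subset(0,H]$ with endpoints on the grid and $|(a'-a)/n-1|\le\eta$. Denote by $r^0$ its partition into $n$ equal phases.

An \emph{$m$-refinement} of the block is a balanced partition $r$ of it into $n$ phases such that the cuts $r_m,r_{2m},\ldots$ are on the grid and $i\mapsto r_i$ is linear between consecutive multiples of $m$.

The pair $(m,n)$ is \emph{Gaussian} if $m\ge\log h$ and $n(L\log h)^4\le h^{1/3}$.
\end{definition}

An $m$-refinement determines a curve $x_r\in\mathcal H_L$ through $r_i=r_i^0+n\ell\,x_r(i/n)$. Set
\begin{equation*}
Y(r)\coloneqq\frac{Z(r)-Z(r^0)}{n\sv},\qquad U(r)\coloneqq U(x_r).
\end{equation*}
The increments of $r-r^0$ sum to zero and $\kappa\ell^2=\sv$, so
\begin{equation}\label{eq:gain}
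S_\beta(r)-S_\beta(r^0)=n\sv\bigl(Y(r)-\beta U(r)\bigr).
\end{equation}

\subsection{Gaussian approximation inside a block}

\begin{lemma}\label{lem:gauss}
Let $(m,n)$ be Gaussian, and let $1\le k\le\lceil L\log h\rceil$ be an integer. Fix a block of size $n$, and let $\mathcal X$ be the set of its $m$-refinements with $U(r)\le k$. The phase lengths of each $r\in\mathcal X$ are within $h^{-1/4}$ of those of $r^0$. With probability at least $1-h^{-100}$,
\begin{equation*}
\Bigl|\max_{r\in\mathcal X}Y(r)-k^{1/4}\mu(L)\Bigr|\le Ck^{1/4}\sqrt{\log h}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\Lambda=L\log h$, so that $\log|\mathcal X|\le C\Lambda$. Since $L^5\le nL^4\le h^{1/3}$, we have $L\le h^{1/15}$.

\smallskip\noindent
\emph{Step 1: geometry.} A curve $x\in\mathcal H_L$ with $U(x)\le k$ has $|x'|\le\sqrt{2kL}$. It therefore changes each phase length by at most $\ell\sqrt{2kL}\le h^{-1/4}$, and the resulting partition is balanced. It moves each cut by at most
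\begin{equation*}
w\coloneqq n\ell\sqrt k\le C\Lambda^{-7/2}.
\end{equation*}
Multiply such a curve by $1-h^{-12}$ and round the cuts $r_m,r_{2m},\ldots$ to the grid. Rounding changes the knot values by at most $h^{-19}$, so it changes $\sqrt U$ by less than $h^{-12}$. The result is an element $r\in\mathcal X$ with $\|x_r-x\|_\infty\le h^{-10}$. By \eqref{eq:modulus},
\begin{equation}\label{eq:net}
\E\max_{r\in\mathcal X}W(x_r)=k^{1/4}\mu(L)+O(1).
\end{equation}

\smallskip\noindent
\emph{Step 2: covariances.} Let $r,r'\in\mathcal X\cup\{r^0\}$ and $z=x_r-x_{r'}$, where $x_{r^0}=0$. Lemma~\ref{lem:move}(2) and $\sigma^2\ell=\sv^2$ give
\begin{equation*}
\Var(Y(r)-Y(r'))=\bigl(1+O(\eta+w)\bigr)\frac1n\sum_{i=1}^{n}|z(i/n)| .
\end{equation*}
The Riemann sum differs from $\int|z|$ by at most $\frac1n\int|z'|$. As $z\in\mathcal H_L$, this is at most $\frac{4L}n\int|z|=\frac4m\int|z|$. Hence
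\begin{equation}\label{eq:cov}
\Var(Y(r)-Y(r'))=\bigl(1+O(1/\log h)\bigr)\Var(W(x_r)-W(x_{r'})).
\end{equation}
Let $(\widetilde Y(r))_{r\in\mathcal X}$ be the centered Gaussian vector with the same covariance as $Y$. By Sudakov--Fernique, \eqref{eq:net}, and \eqref{eq:mu_order},
\begin{equation*}
\E\max_{\mathcal X}\widetilde Y=k^{1/4}\bigl(\mu(L)+O(1)\bigr).
\end{equation*}

\smallskip\noindent
\emph{Step 3: replacing the noise.} By Lemma~\ref{lem:move}(1), the vector $Y$ is a sum of independent centered vectors $Y_j\in\mathbb R^{\mathcal X}$, one for each page. They satisfy
\begin{equation*}
\|Y_j\|_\infty\le\frac1{n\sv}\sum_{i=1}^{n-1}\Bigl(\one_{\mathcal A_j(r_i^0,w)}+\Prob(\mathcal A_j(r_i^0,w))\Bigr)\le\frac2\sv .
\end{equation*}
Jensen's inequality and \eqref{eq:A} give $\E\|Y_j\|_\infty^3\le Cwb_j/\sv^3$. Thus $\sum_j\E\|Y_j\|_\infty^3\le Cw$. By Lemma~\ref{lem:lindeberg},
\begin{equation*}
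\bigl|\E\max_{\mathcal X}Y-\E\max_{\mathcal X}\widetilde Y\bigr|\le C\Lambda^{7/6}w^{1/3}\le C .
\end{equation*}

\smallskip\noindent
\emph{Step 4: concentration.} By \eqref{eq:cov} with $r'=r^0$, we have $\Var Y(r)\le C\sqrt k$. So Theorem~\ref{thm:KR} applies with $b=2/\sv$ and $v\le C\sqrt k$. It shows that $\max_{\mathcal X}Y$ is within $Ck^{1/4}\sqrt{\log h}$ of its mean with probability at least $1-h^{-100}$.
\end{proof}

\begin{proposition}\label{prop:block}
On a typical event, the following hold for all $m<n\le n_*$ and all blocks of size $n$.
\begin{enumerate}
\item If $n=n_*$, then $Z(r^0)\le Cn\sv\sqrt{\log h}$.
\item If $L=2$, then every $m$-refinement satisfies $Y(r)-\beta_-U(r)\le C(\log h)^{2/3}$.
\item If $(m,n)$ is Gaussian, then every $m$-refinement satisfies
\begin{equation*}
Y(r)-\beta_-U(r)\le\mathcal E(L)+C(\log h)^{3/4}.
\end{equation*}
\item If $(m,n)$ is Gaussian, then some $m$-refinement, with phase lengths within $h^{-1/4}$ of those of $r^0$, satisfies
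\begin{equation*}
Y(r)-\beta_+U(r)\ge\mathcal E(L)-C(\log h)^{3/4}.
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
There are at most $Ch^{42}$ blocks of each size. By Lemma~\ref{lem:phase} and the independence of phases, it is typical that $Z(r^0)\le C\sqrt{hn_*\log h}$ for all blocks of size $n_*$. Since $\sqrt{h/n_*}\asymp\sv$, this is (1).

Each block has at most $h^{CL}$ $m$-refinements. Apply Lemma~\ref{lem:move}(3) to $r$ and $r^0$, with $w=n\ell\sqrt{U(r)}$ and with $y$ a large multiple of $L\log h$. By \eqref{eq:units}, $n\sqrt{h\ell}\asymp n\sv$, and $L\log h\le n\sv$. So it is typical that all refinements of all blocks satisfy
\begin{equation}\label{eq:crude}
Y(r)\le C\bigl(U(r)^{1/4}\sqrt{L\log h}+1\bigr).
\end{equation}
For $L=2$, subtract $\beta_-U(r)$ and maximize over $U(r)$ to get (2).

It is also typical that Lemma~\ref{lem:gauss} holds for all Gaussian pairs, all blocks, and all $k$. If $U(r)>L\log h$, then \eqref{eq:crude} gives $Y(r)-\beta_-U(r)<0$. Otherwise, take $k=\max(1,\lceil U(r)\rceil)$ to obtain
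\begin{align*}
Y(r)-\beta_-U(r)&\le k^{1/4}\bigl(\mu(L)+C\sqrt{\log h}\bigr)-\beta_-k+1\\
&\le3\beta_-^{-1/3}\Bigl(\frac{\mu(L)+C\sqrt{\log h}}4\Bigr)^{4/3}+1 .
\end{align*}
As $\mu(L)\le C(\log h)^{3/4}$, this proves (3).

For (4), take $k=\lceil(\mu(L)/4)^{4/3}\rceil\le C\log L$, and let $r$ maximize $Y$ over $\mathcal X$. Then
\begin{equation*}
Y(r)-\beta_+U(r)\ge k^{1/4}\mu(L)-k-Ck^{1/4}\sqrt{\log h}-C\eta k\ge\mathcal E(L)-C(\log h)^{3/4}.\qedhere
\end{equation*}
\end{proof}

\subsection{Joining the scales}

We choose powers of two $1=n_0<n_1<\dots<n_K=n_*$ by listing their exponents. Let $s_0=\lceil\log_2\log h\rceil$ and $s_*=\log_2n_*$.
\begin{itemize}
\item Go from $0$ to $s_0$ in steps of $1$.
\item Replace $s$ by $s+\lfloor(s_*-4s_0-s)/5\rfloor$ for as long as the increment is positive.
\item Continue to $s_*$ in steps of $1$.
\end{itemize}
A step $s\to s+\Delta$ of the second kind has $s\ge s_0$ and $s+5\Delta+4s_0\le s_*$, so it is a Gaussian pair. It also shrinks $s_*-4s_0-s$ by a constant factor, until this number is less than $5$. Hence $K=O(\log\log h)$.

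Let $\mathcal G$ be the set of indices $k$ for which $n_{k-1}\to n_k$ is a step of the second kind, and put $L_k=n_k/n_{k-1}$. Then $\sum_{k\in\mathcal G}\log L_k=\frac13\log h-O(\log\log h)$. By Proposition~\ref{prop:BP},
\begin{equation}\label{eq:sum}
\sum_{k\in\mathcal G}\mathcal E(L_k)=\frac\sa3\log h+O(\rho),\qquad
\rho\coloneqq(\log h)^{3/4}\log\log h .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be the typical event on which Lemma~\ref{lem:regular} and Proposition~\ref{prop:block} hold. Their conclusions are simultaneous over all blocks, so we may apply them to blocks that depend on the requests.

\smallskip\noindent
\emph{Upper bound.} Work on $\Omega$, and let $r\in\mathcal R$. Remove fewer than $n_*$ final phases, so that the number $N'$ of remaining phases is a multiple of $n_*$. The removed phases have total score at most $Cn_*\sqrt h\log h\le H$.

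Call the remaining partition $r^{(0)}$. Let $r^{(k)}$ be obtained from it by keeping the cuts with indices divisible by $n_k$ and interpolating linearly between them. Consecutive kept cuts bound a block of size $n_k$. On this block, $r^{(k)}$ is the equal partition, and $r^{(k-1)}$ is an $n_{k-1}$-refinement. Write
\begin{equation*}
S_{\beta_-}(r^{(0)})=S_{\beta_-}(r^{(K)})+\sum_{k=1}^K\bigl(S_{\beta_-}(r^{(k-1)})-S_{\beta_-}(r^{(k)})\bigr).
\end{equation*}
The first term is at most $Z(r^{(K)})\le CN'\sv\sqrt{\log h}$, by part (1) of Proposition~\ref{prop:block}. For the differences, use \eqref{eq:gain} on each block, with part (3) if $k\in\mathcal G$ and part (2) otherwise. Together with \eqref{eq:beta} and \eqref{eq:sum}, this gives
$S(r^{(0)})\le N'\sv(\frac\sa3\log h+C\rho)$.

Since $N'\le H/(1-\eta)$, Lemma~\ref{lem:regular} yields
\begin{equation*}
M\le H\sv\Bigl(\frac\sa3\log h+C\rho\Bigr)\qquad\text{on }\Omega .
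\end{equation*}
By Cauchy--Schwarz, $\E[M^+\one_{\Omega^c}]\le Ch^2\cdot h^{-5}$. The upper bound now follows from \eqref{eq:LPP}.

\smallskip\noindent
\emph{Lower bound.} Let $\bar r$ be the partition of $(0,H]$ into unit phases. Then $S(\bar r)=S_{\beta_+}(\bar r)=Z(\bar r)$ has mean zero. Note that every $n_k$ divides $H$.

Work on $\Omega$. Start from $\bar r$, and go through the indices $k\in\mathcal G$, which are consecutive, in decreasing order. At stage $k$, the current partition consists of equal partitions of blocks of size $n_k$. Replace each of them by the $n_{k-1}$-refinement from part (4) of Proposition~\ref{prop:block}. Phase lengths stay within $Kh^{-1/4}\le\eta$ of $1$. So the new pieces are blocks of size $n_{k-1}$, and the construction can continue.

By \eqref{eq:gain}, stage $k$ increases $S_{\beta_+}$ by at least $H\sv(\mathcal E(L_k)-C(\log h)^{3/4})$. The final partition is regular, so \eqref{eq:beta} and \eqref{eq:sum} give
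\begin{equation*}
\max_rS(r)-S(\bar r)\ge H\sv\Bigl(\frac\sa3\log h-C\rho\Bigr)\qquad\text{on }\Omega .
\end{equation*}
The left-hand side is always nonnegative. Taking expectations and using \eqref{eq:LPP} proves the lower bound.
\end{proof}

\subsection{Evaluating the coefficients}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Here $\lambda_j=\tau$ and $T=\tau d$. As $\tau$ is bounded above, the ratio $\kappa/h=\tau^2e^{-\tau}/g(\tau)$ is bounded below. We have $f^\circ=e^{-\tau}$ and $\sv^3=4de^{-\tau}(1-e^{-\tau})^2$, which gives the first formula.

If $d\ge h^{7/3}$, then both $\tau$ and $1-e^{-\tau}$ equal $\sqrt{2h/d}\,(1+O(h^{-2/3}))$. Also $\sv/T\sim\tau h^{-2/3}$. This gives the second formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zipf}]
Write $\lambda_j=(J/j)^s$ and $\nu=1/s$. Since $g(\lambda)\asymp\min(\lambda,1)^2$, equation \eqref{eq:fluid} gives $J\asymp h$, so $d/J\to\infty$. For each function $\varphi$ used below, Riemann sums give
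\begin{equation*}
\sum_j\varphi(\lambda_j)\sim J\nu\int_0^\infty\varphi(\lambda)\lambda^{-\nu-1}\,d\lambda .
\end{equation*}
Taking for $\varphi$ the summands of $h$, $\kappa$, $Tf^\circ$, and $\sigma^2$, we find
\begin{equation*}
h\sim J\,\Gamma(2-\nu),\qquad \kappa\sim\frac hs,\qquad
Tf^\circ\sim\frac h{s-1},\qquad \sigma^2\sim\frac{2(1-2^{\nu-1})h}{s-1}.
\end{equation*}
So Theorem~\ref{thm:main} applies, and computing $\sv/(Tf^\circ)$ gives the first formula. Finally, $T\sum_{j>h}p_j\sim J^sh^{1-s}/(s-1)$. Hence $f^\circ/\sum_{j>h}p_j\sim(h/J)^s\to\Gamma(2-\nu)^s$.
\end{proof}

\section{Further remarks and open problems}\label{sec:remarks}

\subsection{Nearly full caches}

For equally likely pages with $d-h=o(d)$, the hypothesis $\kappa\ge\varepsilon h$ fails. The leading term survives if $(d-h)/\log d\to\infty$. Indeed, fix $\delta>0$ and choose $t$ in \eqref{eq:first} with $d-\E X_t=(1+\delta)(d-h)$. Then $1-\psi(t)\le(1+O(\delta))f^\circ$. Chernoff's bound gives $\Prob(X_t>h-2)\le e^{-c\delta^2(d-h)}=o(f^\circ)$. Thus $f\sim f^\circ$. We have not determined the second term in this regime.

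\subsection{The constant and the next term}

We know of no closed form for $\sa$. The order-one error obtained in \cite{OP26} for the Brownian problem suggests that $\mathrm{Err}$ in Theorem~\ref{thm:main} is bounded. Our argument does not show this, because it takes a union bound over all blocks. A third term would also involve displacements comparable to a whole phase, where the potential is no longer Brownian.

\subsection{Weighted pages}

If pages have different fetching costs, the offline problem is still an interval packing problem, but the dual cuts carry weights. Does the correction $h^{1/3}\log h$ persist when the costs are drawn from a continuous distribution?

\appendix

\section{Maxima of sums of independent vectors}\label{app}

Let $\mathcal X$ be a finite set. Let $Y_1,\dots,Y_d$ be independent centered bounded random vectors in $\mathbb R^{\mathcal X}$, and put $Y=\sum_jY_j$.

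\subsection{Gaussian comparison}

The following is Lindeberg's replacement argument applied to a smoothed maximum, as in \cite{Cha05}, \cite{CCK13}.

\begin{lemma}\label{lem:lindeberg}
Let $\widetilde Y$ be the centered Gaussian vector with the same covariance as $Y$, and let $\Lambda=\log(2|\mathcal X|)$. For an absolute constant $C$,
\begin{equation*}
\bigl|\E\max_{\mathcal X}Y-\E\max_{\mathcal X}\widetilde Y\bigr|\le C\Lambda^{7/6}\Sigma^{1/3},
\qquad \Sigma\coloneqq\sum_j\E\|Y_j\|_\infty^3 .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\Sigma>0$. For $\theta>0$, the function $\Psi(z)=\theta^{-1}\log\sum_{r\in\mathcal X}e^{\theta z(r)}$ is within $\Lambda/\theta$ of $\max z$. Its third derivative in a direction $y$ is $\theta^2$ times the third central moment of $y$ under a probability measure on $\mathcal X$. It is therefore bounded by $8\theta^2\|y\|_\infty^3$.

Let $\widetilde Y_j$ be independent centered Gaussian vectors with the covariances of the $Y_j$. Gaussian tails and a union bound give
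\begin{equation*}
\E\|\widetilde Y_j\|_\infty^3\le C\Lambda^{3/2}\max_r\bigl(\E Y_j(r)^2\bigr)^{3/2}\le C\Lambda^{3/2}\E\|Y_j\|_\infty^3 .
\end{equation*}
Replace $Y_j$ by $\widetilde Y_j$ one index at a time, and expand $\Psi$ to second order. The terms of order at most two have equal means, so $|\E\Psi(Y)-\E\Psi(\widetilde Y)|\le C\theta^2\Lambda^{3/2}\Sigma$. Now take $\theta=\Lambda^{-1/6}\Sigma^{-1/3}$.
\end{proof}

\subsection{Concentration}

We use Talagrand's inequality in the form due to Klein and Rio, which does not require identical distributions.

\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{KR05}}]\label{thm:KR}
Suppose that $\|Y_j\|_\infty\le b$ for all $j$. Let $Y^*=\max_{\mathcal X}Y$ and $v=2b\E Y^*+\max_r\Var Y(r)$. Then for all $y>0$,
\begin{equation*}
\Prob\bigl(|Y^*-\E Y^*|\ge y\bigr)\le2\exp\Bigl(-\frac{y^2}{2v+3by}\Bigr).
\end{equation*}
\end{theorem}

\end{document}
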